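\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Biharmonic submersions and compact Lie algebras]
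{Classification of biharmonic Riemannian submersions between Euclidean spaces by compact Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maeta and Shito proved that a biharmonic Riemannian submersion with one-dimensional fibers, from a manifold of constant curvature to a base of dimension at least two, is harmonic. We allow fibers of any dimension and determine all biharmonic Riemannian submersions from an open subset of $\E^m$ to $\E^n$. Each of them is the map from a compact Lie algebra to its Weyl chamber, followed by an orthogonal projection. The ordered eigenvalues of a Hermitian matrix are the model case. For $n=1$ this gives all biharmonic solutions of the eikonal equation. The same classification holds when the base is any Einstein manifold, and for an arbitrary base when the fibers are orbits of a compact linear group.
\end{abstract}

\maketitle

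\section{Introduction}

A smooth map $\phi:M\to N$ between Riemannian manifolds is harmonic when its tension field $\tau(\phi)$ vanishes. It is biharmonic when it is a critical point of
\[
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2,
\]
whose Euler--Lagrange equation was found by Jiang \cite{J}. A biharmonic map that is not harmonic is called proper. For a Euclidean target the equation is $\Delta^2\phi=0$. Much of the subject has grown out of the following problem.

\begin{conjecture}[Chen's conjecture \cite{C}]
A biharmonic isometric immersion into a Euclidean space is harmonic.
\end{conjecture}

For hypersurfaces this was proved in 2026 by Abraham, and by Fu, Hong and Yang, who also treated hyperbolic space (see \cite{FHY}). It is open in general.

The dual problem asks for the biharmonic Riemannian submersions from a manifold of constant curvature. Wang and Ou \cite{WO} showed that those from dimension three to dimension two are harmonic. Using equations of Akyol and Ou \cite{AO}, Maeta and Shito \cite{MS} extended this to one-dimensional fibers over any base of dimension at least two. Recently Maeta \cite{M} proved that a biharmonic Riemannian submersion defined on all of $\E^m$ is harmonic. His proof rests on the classification of the metric fibrations of $\E^m$, which has no local counterpart.

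Like Chen's conjecture, however, the problem is local, and locally there are proper examples. The one recorded in \cite{M} for $\E^m$ is Caddeo's function $|x|$ on $\E^3\setminus\{0\}$ \cite{Ca}. To our knowledge, no local classification has been available for fibers of higher dimension, even over a one-dimensional base.

In this paper we solve the local problem for Euclidean targets, that is, the system
\begin{equation}\label{system}
d\phi\,(d\phi)^T=I_n,\qquad \Delta^2\phi=0,\qquad \phi:U\subset\E^m\to\E^n .
\end{equation}
Let $\g$ be the Lie algebra of a compact connected group $G$, possibly with center, equipped with an invariant inner product. Fix a maximal abelian subalgebra $\ft$ and a closed Weyl chamber in $\ft$. Each adjoint orbit meets the chamber in exactly one point. This defines a continuous map
\[
\sigma:\g\longrightarrow\ft ,
\]
which is analytic on the set of regular elements. The main result is the following.

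\begin{theorem}\label{main}
Let $U\subset\E^m$ be open and connected. A smooth map $\phi:U\to\E^n$ is a biharmonic Riemannian submersion if and only if
\begin{equation}\label{form}
\phi(x)=L\,\sigma(x-b)+b',
\end{equation}
where $\sigma$ belongs to a compact Lie algebra structure $\g$ on $\E^m$ for which the Euclidean inner product is invariant, $L:\ft\to\E^n$ is linear with $LL^T=I_n$, and $b,b'$ are constant vectors. The map $\phi$ is proper if and only if $L$ does not vanish on $\ft\cap[\g,\g]$.
\end{theorem}

Caddeo's example is the case $\g=\mathfrak{su}(2)$. For $\g=\mathfrak u(l)$, viewed as the Hermitian matrices, the theorem says that each simple eigenvalue is a biharmonic function of the matrix. No symmetry is assumed in \eqref{system}; the Lie bracket is produced by the equations.

\begin{remark}
It follows that \eqref{system} has a proper solution exactly when $m-n\ge2$. Moreover, every local solution extends to a Lipschitz map on $\E^m$ that is analytic outside a set of codimension at least three.
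\end{remark}

In two natural situations the base is forced to be flat.

\begin{theorem}\label{flat}
Let $\phi$ be a biharmonic Riemannian submersion from an open subset of $\E^m$ onto a Riemannian manifold $N^n$. Assume that
\begin{enumerate}
\item[(a)] $N$ has constant Ricci curvature, or
\item[(b)] the fibers are open parts of orbits of a compact group $K\subset O(m)$.
\end{enumerate}
Then $N$ is flat, and so $\phi$ is locally of the form \eqref{form}.
\end{theorem}

\begin{remark}
We do not know whether the conclusion of Theorem \ref{flat} holds without (a) or (b). We also make no claim about total spaces of nonzero curvature, or about Chen's conjecture itself.
\end{remark}

The heart of the proof is the case $n=1$, that of a function $F$ with $|\nabla F|=1$ and $\Delta^2F=0$. It has four steps.

\medskip
\noindent\textbf{Step 1: Multiplicity two.}
Along a gradient line, $\Delta^2F$ is a rational function. As in the theory of isoparametric hypersurfaces, we examine its poles. They show that every nonzero eigenvalue of $\nabla^2F$ is double (Lemma \ref{double}). The level sets are therefore Dupin hypersurfaces, covered by families of round $2$-spheres.

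\medskip
\noindent\textbf{Step 2: A new form of the biharmonic equation.}
We multiply Walczak's divergence formula for each eigendistribution by its eigenvalue and add. In multiplicity two all terms of indefinite sign cancel, and $\Delta^2F$ becomes a sum of Laplacians along the $2$-spheres (Lemmas \ref{identity} and \ref{focal}).

\medskip
\noindent\textbf{Step 3: Integration.}
The function $F$ is only a germ, but it is algebraic by a theorem of Cecil, Chi and Jensen. We integrate over suitable regions of its Zariski closure on which the branches of $F$ are convex. The singularities are controlled by the finiteness of the volume of bounded semialgebraic sets (Lemma \ref{integrate}).

\medskip
\noindent\textbf{Step 4: The Lie algebra.}
Step 3 is used twice. Applied to a homogeneous limit of $F$, it shows that the image of $\nabla F$ lies in an adjoint orbit (Lemma \ref{orbit}). Applied to $F$, it shows that $F$ is a translate of that limit (Lemma \ref{affine}).

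\section{Preliminaries}

Solutions of \eqref{system} are real analytic, so we may shrink their domains freely.

Call $F$ a \emph{distance function} if $|\nabla F|=1$, and put $\nu=\nabla F$ and $S=\nabla^2F$. Then $S\nu=0$, and the integral curves of $\nu$ are straight lines. We call $F$ \emph{regular} if the rank of $S$ and the multiplicities of its eigenvalues are constant. This holds near every point of a dense open set.

For regular $F$, let $\kappa_1,\dots,\kappa_g$ be the distinct nonzero eigenvalues of $S$, and put $\kappa_0=0$ and $\rho_i=1/\kappa_i$ for $i\geq1$. Each $\rho_i$ grows at unit speed along the gradient lines. Let $E_i$ be the eigenspace of $\kappa_i$, and let $\nabla^i$ be the $E_i$-component of the gradient. In an orthonormal eigenframe $e_a$ with eigenvalues $\lambda_a$, the symmetric tensor $\nabla^3F$ has components
\begin{equation}\label{codazzi}
F_{abc}=\delta_{ab}\,e_c(\lambda_a)+(\lambda_a-\lambda_b)\ip{\nabla_{e_c}e_a}{e_b}.
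\end{equation}
In particular, $\nabla^i\kappa_i=0$ when $\dim E_i\ge2$.

We shall use the Gauss parametrization (cf.\ \cite{DG}). If $F$ is regular and not affine, the image of $\nu$ is locally a submanifold $Y$ of the unit sphere with $T_\nu Y=\im S$. The function $\gamma=\ip x\nu-F$ satisfies $d\gamma=\ip x{d\nu}$, so it is a function on $Y$, and
\begin{equation}\label{gauss}
x=\nabla\gamma(\nu)+w,\quad w\in T_\nu^\perp Y,\qquad F=\ip x\nu-\gamma(\nu).
\end{equation}
Differentiating gives
\[
(S|_{TY})^{-1}=P:=\Hess\gamma-A_w .
\]
Here $A$ is the shape operator of $Y$ in $\E^m$, so that $A_\nu=-I$. Conversely, for any pair $(Y,\gamma)$, formula \eqref{gauss} defines a distance function near each $(\nu,w)$ at which $P$ is invertible.

Let $E$ and $E^\perp$ be complementary orthogonal distributions on an open subset of $\E^m$, with orthonormal frames $e_a,e_b,\dots$ and $e_c,e_d,\dots$ respectively. Put $H=\sum_a(\nabla_{e_a}e_a)^\perp$ and $H'=\sum_c(\nabla_{e_c}e_c)^\top$. Walczak's formula \cite{Wa} reads
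\begin{equation}\label{walczak}
\begin{aligned}
\dv(H+H')={}&-|H|^2-|H'|^2+\sum_{a,b}\ip{(\nabla_{e_a}e_b)^\perp}{(\nabla_{e_b}e_a)^\perp}\\
&+\sum_{c,d}\ip{(\nabla_{e_c}e_d)^\top}{(\nabla_{e_d}e_c)^\top}.
\end{aligned}
\end{equation}

For a Riemannian submersion from a flat manifold, write $\cV$ and $\cH$ for the vertical and horizontal distributions, and $\cA(X,X')=\frac12[X,X']^{\cV}$ for O'Neill's tensor. The base has sectional curvature $3|\cA(X,X')|^2$ on orthonormal pairs \cite{ON}.

A hypersurface is \emph{proper Dupin} if its principal curvatures have constant multiplicities and each is constant along its own eigendistribution.

\begin{theorem}[Cecil--Chi--Jensen \cite{CCJ}]\label{ccj}
Every point of a proper Dupin hypersurface of $\E^m$ has a neighborhood in the hypersurface that is semialgebraic.
\end{theorem}

We use standard properties of semialgebraic sets \cite{BCR}, and the fact that a bounded one of dimension $d$ has finite $d$-dimensional volume \cite[\S3.4]{Fe}.

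A submanifold has \emph{constant principal curvatures} if $A_\xi$ has constant eigenvalues for every parallel normal field $\xi$ along every curve.

\begin{theorem}[Heintze--Olmos--Thorbergsson \cite{HOT}, Terng \cite{Te}; see also \cite{BCO}]\label{hot}
A connected submanifold of $\E^m$ with constant principal curvatures is an open part of a translate of $\E^l\times M_1\times\dots\times M_r$. Here the factors lie in mutually orthogonal subspaces, and each $M_j$ is a regular or focal leaf, of positive dimension, of an irreducible isoparametric foliation of a subspace $W_j$ by compact leaves centered at $0$.
\end{theorem}

If some shape operator is invertible, then $l=0$ and the submanifold lies in a sphere.

We recall the structure of such a leaf $M_j$ \cite{PT}. Every normal vector in $W_j$ at $a\in M_j$ lies in a section $\ft\ni a$. The Weyl group acts irreducibly on $\ft$, and its reflection hyperplanes $\ker\alpha$ carry Weyl-invariant multiplicities $m_\alpha$. The tangent space is an orthogonal sum of subspaces of dimension $m_\alpha$, one for each hyperplane with $\alpha(a)\ne0$, on which
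\begin{equation}\label{shape}
A_w=-\alpha(w)/\alpha(a)\qquad(w\in\ft).
\end{equation}

\begin{theorem}\label{lie}
An irreducible isoparametric foliation with compact leaves and all multiplicities equal to two consists of the adjoint orbits of a compact simple Lie algebra.
\end{theorem}

\begin{proof}[Sources]
In codimension one the leaves are $2$-spheres. In codimension two there are $3$, $4$ or $6$ principal curvatures \cite{Mu}, and in multiplicity two homogeneity is proved in \cite{Car}, \cite{OT} and \cite{Mi} respectively. In higher codimension it is proved in \cite{Th}. The homogeneous foliations come from isotropy representations of symmetric spaces, and those with all multiplicities two come from compact Lie groups \cite[Ch.~VI]{L}.
\end{proof}

Finally, consider an adjoint orbit $\Ad(G)a\subset\g$. Its normal space at $a$ is the centralizer $\g_a$, its tangent space is $\fm=[\g,a]$, and $A_w=-\ad w\,(\ad a)^{-1}$ on $\fm$. Call $a$ \emph{full} if it has a nonzero component in every simple ideal. In that case $\fm$ generates $[\g,\g]$, and hence
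\begin{equation}\label{full}
w\in\g_a\cap[\g,\g],\quad [w,\fm]=0\quad\Longrightarrow\quad w=0 .
\end{equation}

\section{Supporting Lemmas and Proofs of the Theorems}

We begin with the poles of the biharmonic equation.

\begin{lemma}\label{double}
If $F$ is a regular biharmonic distance function, then $\dim E_i=2$ for $i=1,\dots,g$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a level hypersurface, and use the coordinates $(y,r)\mapsto y+r\nu(y)$ with $y\in\Lambda$. Put $m_j=\dim E_j$, $\mu_j=1+r\kappa_j(y)$ and $v=\prod_j\mu_j^{m_j}$. Then
\[
\Delta u=v^{-1}\partial_r(v\,\partial_ru)+\sum_{j=0}^g v^{-1}\dv_\Lambda\bigl(v\mu_j^{-2}\nabla_\Lambda^ju\bigr),
\qquad \Delta F=\sum_{j=1}^g\frac{m_j}{\rho_j},
\]
where $\rho_j=r+1/\kappa_j(y)$. For fixed $y$, the function $\Delta^2F$ is rational in $r$, so it vanishes identically. We expand it at $\rho_i=0$.

If $m_i=1$, the coefficient of $\rho_i^{-5}$ is $3\kappa_i(y)^{-2}|\nabla^i_\Lambda\rho_i|^2$. Thus $\nabla^i\rho_i\equiv0$, which also holds for $m_i\ge2$ by \eqref{codazzi}. The term $j=i$ now has a pole of order at most two, and the coefficient of $\rho_i^{-3}$ is
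\[
m_i(2-m_i)\Bigl(1+\sum_{j\ne i}\mu_j^{-2}|\nabla_\Lambda^j\rho_i|^2\Bigr)\Big|_{\rho_i=0}.
\]
Hence $m_i=2$.
\end{proof}

The next identity is the key to the paper.

\begin{lemma}\label{identity}
Let $F$ be a regular distance function with $\dim E_i=2$ for $i\ge1$, and put
\[
Z_i=\sum_{k\ge1,\,k\ne i}\frac{\nabla^i\kappa_k}{\kappa_i-\kappa_k}.
\]
Then
\[
\Delta^2F=4\sum_{i=1}^g\kappa_i\bigl(\dv Z_i-|Z_i|^2\bigr).
\]
\end{lemma}

\begin{proof}
For distinct $i,k\ge0$ put $\beta_{ik}=|\nabla^k\kappa_i|^2/(\kappa_i-\kappa_k)^2$. Apply \eqref{walczak} to $E=E_i$ with $i\ge1$. By \eqref{codazzi},
\[
H_i=2\sum_{k\ge0,\,k\ne i}\frac{\nabla^k\kappa_i}{\kappa_i-\kappa_k},\qquad H_i'=-2Z_i .
\]
The first sum in \eqref{walczak} equals $2\sum_k\beta_{ik}$, while $|H_i|^2=4\sum_k\beta_{ik}$. The second sum equals $2\sum_k\beta_{ki}+T_i$, where
\[
T_i=\sum\frac{F_{acd}^2}{(\lambda_c-\lambda_a)(\lambda_d-\lambda_a)}
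\]
runs over the triples with $e_a\in E_i$ and $\lambda_a,\lambda_c,\lambda_d$ distinct. Therefore
\[
\dv(H_i+H_i')=-4|Z_i|^2-2\sum_k\beta_{ik}+2\sum_k\beta_{ki}+T_i .
\]

Multiply by $\kappa_i$ and sum over $i$. The cyclic sum of $\lambda_a/((\lambda_c-\lambda_a)(\lambda_d-\lambda_a))$ is zero, so $\sum_i\kappa_iT_i=0$. The terms in $\beta$ add up to $-2\sum_{i,k}(\kappa_i-\kappa_k)\beta_{ik}$. Since $\nabla^i\kappa_i=0$, this equals $-\sum_i\ip{\nabla\kappa_i}{H_i+H_i'}$. We obtain
\[
\dv\sum_i\kappa_i(H_i+H_i')=-4\sum_i\kappa_i|Z_i|^2 .
\]
On the other hand, writing $\frac{\kappa_i}{\kappa_i-\kappa_k}=1+\frac{\kappa_k}{\kappa_i-\kappa_k}$ gives
\[
\sum_i\kappa_i(H_i+H_i')=\nabla\Delta F-4\sum_i\kappa_iZ_i .
\]
The lemma follows, because $\dv(\kappa_iZ_i)=\kappa_i\dv Z_i$.
\end{proof}

From now on, until the end of Lemma \ref{affine}, $F$ is a regular biharmonic distance function that is not affine. By Lemma \ref{double}, its level sets are proper Dupin. By Theorem \ref{ccj}, $F$ is therefore algebraic: its graph lies in
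\[
\Gamma=\{(x,t)\in\E^m\times\R:\Phi(x,t)=0\}
\]
for an irreducible real polynomial $\Phi$.

Where $\partial_t\Phi\ne0$, the set $\Gamma$ is locally the graph of a function, again denoted by $F$, whose derivatives are rational functions on $\Gamma$. Since $\Phi$ is irreducible, a polynomial identity among $x$, $F$ and the derivatives of $F$ that holds on one open piece of a branch holds on all branches. Being a square is an algebraic condition on the polynomial $u\mapsto\det(I+uS)$. Hence, outside a proper algebraic subset of $\Gamma$, every branch is a biharmonic distance function with exactly $g$ nonzero Hessian eigenvalues $\kappa_1<\dots<\kappa_g$, all double. We denote this Zariski open set by $\Gamma^\circ$ and give it the measure $dx$.

We now describe $\Gamma^\circ$ in terms of its focal set. Give $\E^m\times\R$ the Lorentz metric $|dx|^2-dt^2$. Let $\cF$ be a spacelike submanifold of dimension $m-3$, and let $z\in\cF$. The unit vectors $\nu$ such that $(\nu,1)$ is normal to $\cF$ at $z$ form a round $2$-sphere. We write it as
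\[
\nu=c(z)+\varrho(z)\,\omega,\qquad \omega\in\mathbb S^2,
\]
where $\mathbb S^2$ is the unit sphere of a $3$-dimensional subspace depending on $z$. Put
\[
\Theta(z,\omega,s)=z+s(\nu,1),
\]
and let $\Sigma(z,s)$ be the sphere obtained by varying $\omega$.

\begin{lemma}\label{focal}
There is a semialgebraic spacelike submanifold $\cF$ of dimension $m-3$ with the following properties.
\begin{enumerate}
\item[(i)] Outside null sets, $\Theta$ is a $g$-sheeted covering of $\Gamma^\circ$. On the $i$-th sheet we have $\nu=\nabla F$ and $s=\rho_i$, and $\Sigma(z,s)$ is tangent to $E_i$.
\item[(ii)] For each $z$ there is a polynomial $p$ in $(\omega,s)$, of degree at most $g-1$ in each of $\omega$ and $s$, with $p|_{s=0}=1$, such that on the $i$-th sheet
\[
p=\prod_{k\ne i}(1+sb_k),\qquad b_k=\frac1{\rho_k-\rho_i}.
\]
The numbers $b_k$ depend only on $(z,\omega)$.
\item[(iii)] If $p_i$ and $\varrho_i$ denote the values on the $i$-th sheet, then
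\begin{equation}\label{key}
dx=s^2\varrho^2p^2\,d\omega\,ds\,dz,\qquad
\sum_{i=1}^g\frac{\Delta_\omega p_i}{\rho_i^3\,\varrho_i^2\,p_i}=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\Gamma^\circ$ put $z_i=(x,F)-\rho_i(\nu,1)$. Its differential vanishes on $E_i\oplus\R\nu$. For $v$ orthogonal to this space,
\begin{equation}\label{dz}
dz_i(v)=\bigl((I-\rho_iS)v,0\bigr)-v(\rho_i)\,(\nu,1).
\end{equation}
Thus $z_i$ has rank $m-3$, and the image of $dz_i$ is spacelike and orthogonal to $(\nu,1)$. Take the union of the images of the maps $z_i$, and remove a closed semialgebraic subset of smaller dimension so that an analytic submanifold $\cF$ remains. The preimage of the removed set is null.

Each map $(z_i,\nu,\rho_i)$ is an open embedding of $z_i^{-1}(\cF)$ with left inverse $\Theta$. Their images are disjoint, and together they meet every fiber $\{z\}\times\mathbb S^2\times\R$. On such a fiber, the conditions $\Theta\in\Gamma$, $\nabla F=\nu$ and $\det(I-sS)=0$ are polynomial after clearing denominators. They hold on an open subset, and hence on the whole fiber. So the $g$ images contain all points of the fiber that are mapped into $\Gamma^\circ$, and the remaining points form a proper algebraic subset of the fiber.

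(ii) Let $B_\nu$ be the tangential derivative of the normal field $(\nu,1)$ of $\cF$. Up to sign it is a shape operator, so it is affine in $\nu$. The derivative of $(\nu,1)$ in the direction $v$ is $(Sv,0)$. By \eqref{dz}, the nonzero eigenvalues of $B_\nu$ are the numbers $\kappa_k/(1-\rho_i\kappa_k)=b_k$, each of them double. Let $p$ be the square root of $\det(I+sB_\nu)$ as a power series in $s$ with constant term $1$. Its $j$-th coefficient is a polynomial of degree at most $j$ in $\omega$. For $j\ge g$ this coefficient vanishes on an open set, and so identically.

(iii) By \eqref{dz}, the Jacobian of $z_i$ on $(E_i\oplus\R\nu)^\perp$ is $\prod_{k\ne i}(1-\rho_i\kappa_k)^2=p^{-2}$. The fibers of $z_i$ have volume element $s^2\varrho^2\,d\omega\,ds$. This gives the first formula.

Next, $p_i=\prod_{k\ne i}\kappa_i/(\kappa_i-\kappa_k)$, so $Z_i=\nabla^i\log|p_i|$. This field is tangent to the spheres $\Sigma$, which have radius $|s|\varrho$, and along them $dx$ has density $p^2$. Therefore
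\[
\dv Z_i-|Z_i|^2=p^{-2}\dv_\Sigma(p\nabla_\Sigma p)-p^{-2}|\nabla_\Sigma p|^2=\frac{\Delta_\omega p}{s^2\varrho^2p}.
\]
Now apply Lemma \ref{identity}.
\end{proof}

Let $q=\prod_{k\ne i}b_k$ be the coefficient of $s^{g-1}$ in $p$. Our aim is the identity
\begin{equation}\label{star}
\nabla^i\kappa_k=0\qquad(i,k\ge1).
\end{equation}
It is equivalent to $S\nabla(\tr S^j)=0$ for all $j$. Hence it holds on all of $\Gamma^\circ$ once it holds on a nonempty open subset. Balls in the next lemma are taken in the variable $x$.

\begin{lemma}\label{integrate}
{\rm(i)} The integral of $(p^2+q^2)\,d\omega\,ds\,dz$ over the preimage under $\Theta$ of any ball is finite.

{\rm(ii)} Let $\Omega\subset\Gamma^\circ$ be a nonempty open set on which all $\kappa_k$, $k\geq1$, are positive. Suppose that the spheres $\Sigma(z,s)$ meeting $\Omega$ lie in one ball. Suppose also that for almost all of them $\Omega\cap\Sigma$ is, up to a null set, a union of components of $\Sigma\cap\{p\ne0\}$. Then \eqref{star} holds.
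\end{lemma}

\begin{proof}
(i) On the $i$-th sheet $\prod_k\kappa_k^2=q^2/(sp)^2$. So \eqref{key} gives
\begin{equation}\label{dens}
p^2\,d\omega\,ds\,dz=\frac{\kappa_i^2}{\varrho_i^2}\,dx,\qquad
q^2\,d\omega\,ds\,dz=\frac1{\varrho_i^2}\prod_{k=1}^g\kappa_k^2\;dx .
\end{equation}
Consider on this sheet the map $(x,\nu,\omega)$ with values in $\E^{3m}$. It is semialgebraic, at most $(\deg\Phi)$-to-one, and bounded over a ball. Hence its Jacobian is integrable over the ball.

Along $E_i$ the point $z$ is fixed, so $d\omega=(\kappa_i/\varrho_i)I$ there. Project the differential first to $(dx^{E_i^\perp},d\omega^{E_i})$, and then to $(dx^{E_0},(d\nu^{E_k})_{k\ne0,i},d\omega^{E_i})$. Both projections are block triangular, and their determinants are the two densities in \eqref{dens}. So these densities are bounded by the Jacobian.

(ii) We first check that $p\,\Delta_\omega p/s$ is integrable over the union of the spheres meeting $\Omega$. The polynomial $p$ has bounded degree, and $\Delta_\omega p$ vanishes at $s=0$. By equivalence of norms in finite dimensions, there is a constant $C$ depending only on $g$ such that
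\[
\int_{\mathbb S^2}\Bigl|\frac{p\,\Delta_\omega p}s\Bigr|\le C\int_{\mathbb S^2}p^2\quad(|s|\ge1),\qquad
\int_{-1}^1\!\int_{\mathbb S^2}\Bigl|\frac{p\,\Delta_\omega p}s\Bigr|\le C\int_{-1}^1\!\int_{\mathbb S^2}p^2 .
\]
If $\Sigma(z,s)$ lies in a ball and $|s|\le1$, then all $\Sigma(z,s')$ with $|s'|\le1$ lie in the concentric ball of radius larger by $2$. So integrability follows from (i).

On a component $D$ of $\{p\ne0\}\subset\mathbb S^2$ we have $\int_Dp\,\Delta_\omega p=-\int_D|\nabla_\omega p|^2$. To see this, integrate $(|p|-\varepsilon)\Delta_\omega|p|$ by parts over $D\cap\{|p|>\varepsilon\}$ and let $\varepsilon\to0$. Integrating the second formula of \eqref{key} over $\Omega$ therefore gives
\[
0=\int_{\Theta^{-1}(\Omega)}\frac{p\,\Delta_\omega p}s\,d\omega\,ds\,dz
=-\int_{\Theta^{-1}(\Omega)}\frac{|\nabla_\omega p|^2}s\,d\omega\,ds\,dz .
\]
Here $s>0$. So the polynomial $p$ is independent of $\omega$ for every $z$ that occurs, and the same is true of the $b_k$. Hence $\rho_k=\rho_i+1/b_k$ is constant along $E_i$ on $\Omega$.
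\end{proof}

The next lemma explains the meaning of \eqref{star} for the pair $(Y,\gamma)$ in \eqref{gauss}.

\begin{lemma}\label{cpc}
If \eqref{star} holds, then $Y$ has constant principal curvatures and $\gamma$ is the restriction of an affine function.
\end{lemma}

\begin{proof}
Call a curve $(\nu,w)$ in the normal bundle of $Y$ \emph{horizontal} if the velocity of $x=\nabla\gamma+w$ is tangent to $Y$. This means that $\nabla^\perp_{\dot\nu}w=-\mathrm{II}(\dot\nu,\nabla\gamma)$, where $\mathrm{II}$ is the second fundamental form of $Y$. The derivative of $\tr P^j$ in a horizontal direction is a polynomial in $w$. By \eqref{star} it vanishes on an open set, and hence for all $w$.

If $w$ is horizontal and $\xi$ is parallel, then $w+t\xi$ is horizontal. Therefore
\begin{equation}\label{joint}
\det\bigl(P(w)-tA_\xi-\lambda I\bigr)
\end{equation}
is constant along the curve for all $t$ and $\lambda$. In particular, $Y$ has constant principal curvatures.

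The subbundle $\mathcal Z=\{\xi:A_\xi=0\}$ is therefore parallel, and so it is a fixed subspace of $\E^m$. On each normal space, the convex quadratic function $\tr P^2$ has a unique minimum point $w_0$ orthogonal to $\mathcal Z$. Horizontal transport preserves both $\tr P^2$ and the $\mathcal Z$-component of $w$. So $w_0$ is a horizontal section, and so is $w_1=w_0+u\nu$ for any constant $u$.

For large $u$, the map $x=\nabla\gamma+w_1$ has invertible differential $P(w_1)=P(w_0)+uI$. Its image $M$ has the same tangent spaces as $Y$, and its shape operators are $A_\xi P(w_1)^{-1}$. By \eqref{joint}, $M$ has constant principal curvatures. Its shape operator in the direction $\nu$ is invertible. By Theorem \ref{hot}, $M$ lies in a sphere, with center $b$ say. Then $x-b$ is normal to $Y$, so $\nabla\gamma$ is the tangential part of $b$. Hence $\gamma=\ip b\nu+\text{const}$.
\end{proof}

We can now produce the Lie algebra.

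\begin{lemma}\label{orbit}
After shrinking, $Y$ is an open part of the adjoint orbit of a full element, for some compact Lie algebra structure on $\E^m$ leaving the inner product invariant.
\end{lemma}

\begin{proof}
The pair $(Y,\varepsilon\gamma)$ defines the function $F_\varepsilon(x)=\varepsilon F(x/\varepsilon)$. For fixed $\nu$, the quantity $\Delta^2F_\varepsilon$ is a rational function of $(w,\varepsilon)$ whose denominator is a power of $\det(\varepsilon\Hess\gamma-A_w)$. It vanishes on an open set, and hence identically. Since $A_\nu=-I$, the denominator does not vanish identically at $\varepsilon=0$. Thus $(Y,0)$ also defines a biharmonic distance function. The lemma concerns only $Y$, so we may assume $\gamma=0$.

Then $F=\ip x{\nabla F}$ and $Sx=0$ on all of $\Gamma^\circ$. So $x\perp E_i$, and $|x|$ is constant on almost every sphere $\Sigma(z,s)$.

Move along a gradient line, replacing each $\rho_i$ by $\rho_i+u$ in the second formula of \eqref{key}. Multiplying by $u^3$ and letting $u\to\infty$, we get
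\[
\sum_{i=1}^g\frac{\Delta_\omega q_i}{\varrho_i^2\,q_i}=0\qquad\text{on }\Gamma^\circ .
\]
Integrate this against $\prod_k\kappa_k^2\,dx$ over $\{|x|<C\}$, which is a union of whole spheres. By \eqref{dens} and Lemma \ref{integrate}(i), each term is integrable, and
\[
0=\int q\,\Delta_\omega q\;d\omega\,ds\,dz=-\int|\nabla_\omega q|^2\,d\omega\,ds\,dz .
\]
As $C$ is arbitrary, $q$ is a nonzero constant on almost every sphere.

On such a sphere, $B_\nu$ has rank $2g-2$ everywhere. The nonzero eigenvalues of $S$ are $1/s$ and those of $B_\nu(I+sB_\nu)^{-1}$. Their signs are therefore constant on each component of $\{p\ne0\}$. So Lemma \ref{integrate}(ii) applies to
\[
\Omega=\{|x|<C,\ \kappa_1>0,\dots,\kappa_g>0\}.
\]
This set is nonempty for large $C$, since all $\rho_k$ tend to $+\infty$ along a gradient line. By Lemma \ref{cpc}, $Y$ has constant principal curvatures.

Apply Theorem \ref{hot}. Since $A_\nu=-I$, we see that $Y$ is open in $b+M_1\times\dots\times M_r$ for some vector $b$. By Lemma \ref{double}, all eigenvalues of $A_w$ are double for an open set of normal vectors $w$. Hence they have even multiplicity for every $w$. By \eqref{shape}, $m_\alpha=2$ whenever $\alpha$ does not vanish at the base point of $M_j$. The Weyl orbit of any $\alpha$ spans the dual of the section, so it contains such a form. Thus all multiplicities equal two.

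By Theorem \ref{lie}, each $W_j$ is a compact simple Lie algebra and $M_j$ is a nonzero adjoint orbit. Put $W=\bigoplus_jW_j$. Both $|\nu|$ and $|\nu-b|$ are constant on $Y$, so $\ip\nu b$ is constant. Since $Y-b$ spans $W$ affinely, $b\perp W$. We take $\g=W\oplus W^\perp$, with center $W^\perp$.
\end{proof}

It remains to determine $\gamma$.

\begin{lemma}\label{affine}
The function $\gamma$ is the restriction of an affine function.
\end{lemma}

\begin{proof}
Write $\g=\fz\oplus\g'$, where $\fz$ is the center and $\g'=[\g,\g]$. Let $G$ be the simply connected group of $\g'$, and let $\widehat Y=\Ad(G)a$, where $a\in Y$. We first extend $\gamma$ to $\widehat Y$.

By Lemma \ref{double}, the characteristic polynomial of $\varepsilon\Hess\gamma-A_w$ is a square for an open set of $(\varepsilon,w)$, and hence for all of them. Let $\ft$ be a maximal abelian subalgebra containing $\nu\in Y$. For generic $w\in\ft$, the eigenspaces of $A_w$ are the root planes $\fm_\alpha$ with $\alpha(\nu)\ne0$. A double eigenvalue does not split to first order in $\varepsilon$. So the form $\Hess\gamma$ is a multiple of the metric on each $\fm_\alpha$. Equivalently,
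\begin{equation}\label{root}
\Hess\gamma(e,e)=0\quad\text{for every complex root vector $e$ tangent to $Y$.}
\end{equation}

Let $\mathcal E$ be the space of analytic germs at $a$ satisfying \eqref{root}. Choose $2g$ root vectors forming a basis of $T_aY\otimes\mathbb C$. The lowest homogeneous term of a nonzero element of $\mathcal E$ has degree at most one in each of the corresponding coordinates. So its degree is at most $2g$, and $\mathcal E$ is finite-dimensional.

The system \eqref{root} is $G$-invariant. Hence $\g'$ acts on $\mathcal E$, and this action integrates to $G$. The analytic function $\theta\mapsto(\theta^{-1}\gamma)(a)$ on $G$ agrees with $\gamma(\Ad(\theta)a)$ near the identity. Since the stabilizer of $a$ is connected, it descends to an analytic extension of $\gamma$ to the compact manifold $\widehat Y$.

By analyticity, \eqref{gauss} now maps the whole normal bundle of $\widehat Y$ into $\Gamma$. On the dense open set that is mapped into $\Gamma^\circ$, we have $\nabla F=\nu$, so the map is an open embedding there. Let $\Omega\subset\Gamma^\circ$ be the part of the image where
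\[
P>0,\qquad F<C,\qquad |x^{\fz}|<C .
\]
It is nonempty for large $C$. We verify the two hypotheses of Lemma \ref{integrate}(ii).

On $\Omega$, the eigenvalues $\alpha(w)/\alpha(\nu)$ of $-A_w$ are bounded below, because $P>0$ and $\Hess\gamma$ is bounded. The component $w^{\fz}=x^{\fz}$ is bounded, and $F=\ip w\nu-\gamma$. So $\ip{w^{\g'}}\nu$ is bounded above. On each simple ideal the inner product is a positive multiple of $\sum\alpha\otimes\alpha$. Hence $\ip{w^{\g'}}\nu$ is a combination of the numbers $\alpha(w)/\alpha(\nu)$ with fixed positive coefficients. Thus $A_w$ is bounded, and $w$ is bounded by \eqref{full}. So $x$ and the eigenvalues $\rho_i$ of $P$ are bounded on $\Omega$. Since $\Sigma(z,s)$ has radius at most $|s|$, the spheres meeting $\Omega$ lie in one ball.

Let $\Sigma$ be one of these spheres. The conditions $\nu\in\widehat Y$ and $x-\nabla\gamma(\nu)\perp T_\nu\widehat Y$ hold on an open part of $\Sigma$, and hence on all of it. So $P$ is defined and continuous on $\Sigma$. The functions $F$ and $x^{\fz}$ are constant on $\Sigma$. The identity $q^2\det P=s^2p^2$ holds on a dense subset of $\Sigma$, and hence everywhere. So $P$ is invertible, with constant signature, on each component of $\{p\ne0\}$. This is the second hypothesis.

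We conclude that \eqref{star} holds, and Lemma \ref{cpc} completes the proof.
\end{proof}

We now combine the lemmas.

\begin{theorem}[Theorem \ref{main} restated]
A smooth map from a connected open set $U\subset\E^m$ to $\E^n$ is a biharmonic Riemannian submersion if and only if it has the form \eqref{form}. It is proper if and only if $L$ does not vanish on $\ft\cap[\g,\g]$.
\end{theorem}

\begin{proof}
On the regular set, $\sigma$ is a Riemannian submersion onto the open chamber. The volume of its fibers is proportional to $\psi^2$, where $\psi=\prod_{\alpha>0}\alpha$ is a harmonic polynomial. This gives Harish-Chandra's formula \cite{HC}
\[
\Delta(u\circ\sigma)=\bigl(\psi^{-1}\Delta(\psi u)\bigr)\circ\sigma .
\]
For $u=\ip a\cdot$ we have $\Delta^2(\psi u)=2\Delta\partial_a\psi=0$. So the maps \eqref{form} solve \eqref{system} on a dense set, and hence wherever they are smooth. Their tension field is $2\sum_{\alpha>0}L\alpha/\ip\alpha\sigma$, where roots are regarded as vectors in $\ft$. It vanishes identically if and only if $L$ annihilates every root.

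Conversely, let $\phi$ solve \eqref{system}. If $\phi$ is affine, take $\g$ abelian. Otherwise, for $c\in\E^n$ put $F_c=\ip c\phi$, $X_c=\nabla F_c$ and $S_c=\nabla^2F_c$. For $|c|=1$, the function $F_c$ is a biharmonic distance function.

Since $\ip{X_c}{X_{c'}}$ is constant, $S_cX_{c'}+S_{c'}X_c=0$. Since the base is flat, $\cA=0$, and so $[X_c,X_{c'}]=0$. Together these give $S_cX_{c'}=0$. Differentiating this identity shows that $S_cS_{c'}$ is symmetric, so the operators $S_c$ commute.

Choose a point and a unit vector $c$ at which the rank of $S_c$ is maximal. Near that point, $\ker S_c\subset\ker S_{c'}$ for all $c'$. Apply Lemmas \ref{orbit} and \ref{affine} to $F=F_c$. After translating $x$ and adding a constant to $F$, we have $\gamma=0$. Then \eqref{gauss} says that $x$ commutes with $\nu$.

Shrink the domain so that $x$ is a regular element, and write $x=\Ad(\theta)\sigma(x)$ with $\theta$ depending smoothly on $x$. Then $\Ad(\theta)^{-1}\nu$ lies in the finite set $\ft\cap\widehat Y$, so it is a constant $a$. Thus $X_c=\Ad(\theta)a$.

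For any $c'$, the field $X_{c'}$ lies in $\ker S_c$. Its derivative $S_{c'}$ vanishes on $\ker S_c$ and takes values in $\im S_c=T_\nu Y$. So $X_{c'}$ is a parallel normal field of $Y$. Write its value at one point as $\Ad(\theta)a'$, with $a'\in\g_a$. By the Ricci equation, $A_{a'}$ commutes with $A_w$ for all $w\in\g_a$. Hence $[a',w]$ commutes with $\fm$, and $[a',w]=0$ by \eqref{full}.

So $a'$ lies in the center of $\g_a$, which is contained in $\ft$. The field $\Ad(\theta)a'$ is then a well-defined parallel normal field of $Y$, and it must equal $X_{c'}$. It is also the gradient of $\ip{a'}\sigma$. The map $c'\mapsto a'$ is a linear isometry of $\E^n$ into $\ft$. Taking $L$ to be its transpose, we obtain \eqref{form} on an open set.

The singular elements of $\g$ form a set of codimension at least three, so their complement in $U$ is connected and dense. By analyticity and continuity, \eqref{form} holds on $U$.
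\end{proof}

Finally, we treat curved bases.

\begin{theorem}[Theorem \ref{flat} restated]
Let $\phi$ be a biharmonic Riemannian submersion from an open subset of $\E^m$ onto $N$. If $N$ has constant Ricci curvature, or if the fibers are open parts of orbits of a compact group $K\subset O(m)$, then $N$ is flat.
\end{theorem}

\begin{proof}
We show that $\cA=0$. Recall that $\Ric(X,X)=3|\cA(X,\cdot)|^2$.

(a) Let $X$ be a horizontal unit vector at $x$. Extend it to a basic field along the fiber, and put $Dv=\nabla_vX$ for $v\in\cV_x$. The vertical space at $x+rX$ is $(I+rD)\cV_x$. There the adjoint of $\cA(X,\cdot)$ sends $(I+rD)v$ to the horizontal part of $-Dv$. So $|\cA(X,\cdot)|^2$ is given by a rational function of $r$.

The form $\ip{Dv}{v'}$ on $\cV_x$ is symmetric, so $\ker D\perp\im D$. It follows that $|(I+rD)v|\ge(r-C)|Dv|$ for some constant $C$ and all large $r$. Hence the rational function tends to zero as $r\to\infty$. By hypothesis it is constant, so it vanishes.

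(b) It suffices to work on the dense set of principal orbits. Let $\psi^2$ be the volume of the orbits. Then $\tau=2\nabla\log\psi$ is a vector field on $N$, and the biharmonic equation becomes (cf.\ \cite{On})
\[
0=\tr\nabla^2\tau+\nabla_\tau\tau+\Ric(\tau)=2\nabla\frac{\Delta_N\psi}\psi+2\Ric(\tau).
\]
The orbit space is a cone. The radial field lies in the kernel of $\Ric$, and $\Delta_N\psi/\psi$ is homogeneous of degree $-2$. Taking the radial component, we get $\Delta_N\psi=0$. Then $\Ric(\tau)=0$, and so $\cA(\tau,\cdot)=0$.

Let $\mathfrak k$ be the Lie algebra of $K$. For $u\in\mathfrak k$ and horizontal $\xi,\eta$ we have
\begin{equation}\label{oneill}
\ip{\cA_x(\xi,\eta)}{ux}=-\ip{u\xi}\eta .
\end{equation}
So the kernel of $\cA$ is $\cN_x=\{X\in\cH_x:\mathfrak kX\subset\cV_x\}$. It contains $x$ and $\nabla\psi$. We work where its dimension is locally constant. At points $X\in\cN_x$ near $x$, the spaces $\cV$, $\cH$ and $\cN$ are the same as at $x$.

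Extend $X\in\cN_x$ to a $K$-equivariant local section $\tilde X$ of $\cN$. Its differential preserves $\cV$, where it is $T_X:ux\mapsto uX$. Differentiating $\ip{\tilde X}{ux}=0$ shows that it also preserves $\cH$. It preserves $\cN$ as well, and so it induces a map $C_X$ on $\cH_x/\cN_x$. Both $T_X$ and $C_X$ depend only on $X$, linearly, and they equal the identity at $X=x$.

Along the orbit, $\tilde X$ is a parallel normal field with shape operator $-T_X$. By the Ricci equation, the $T_X$ commute. Thus $\cV_x=\bigoplus_j\cV_j$, with $T_X=\alpha_j(X)$ on $\cV_j$. The linear forms $\alpha_j$ are distinct and satisfy $\alpha_j(x)=1$, so no two are proportional.

For $X$ near $x$, we can choose $\tilde X$ to be a local diffeomorphism. It preserves $\cH$ and Lie brackets, so $\cA_X(C_X\xi,C_X\eta)=T_X\cA_x(\xi,\eta)$. By \eqref{oneill}, $T_X\cA_X=\cA_x$. Therefore
\begin{equation}\label{scale}
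\cA_x(C_X\xi,C_X\eta)=T_X^2\,\cA_x(\xi,\eta).
\end{equation}
Both sides are polynomial in $X$, so \eqref{scale} holds for all $X\in\cN_x$.

On $\cN_x$, the function $\psi$ is a multiple of $\prod_j\alpha_j^{k_j/2}$, where $k_j=\dim\cV_j$. Since $\nabla\psi$ is a section of $\cN$, the equation $\Delta_N\psi=0$ reads
\[
\Delta_{\cN_x}\psi+\ip{\nabla\log\det C}{\nabla\psi}=0 .
\]
Divide by $\psi$, and let $d_j\ge0$ be the order of vanishing of $\det C$ along $\ker\alpha_j$. The coefficient of $\alpha_j^{-2}$ is $\frac{k_j}2\bigl(\frac{k_j}2-1+d_j\bigr)|\alpha_j|^2$. It must vanish, so $d_j=0$. Hence there is $X\in\ker\alpha_j$ with $C_X$ invertible. By \eqref{scale}, the $\cV_j$-component of $\cA_x$ vanishes. This holds for every $j$, so $\cA=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} M. A. Akyol and Y.-L. Ou, \emph{Biharmonic Riemannian submersions}, Ann. Mat. Pura Appl. \textbf{198} (2019), 559--570.

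\bibitem{BCO} J. Berndt, S. Console and C. Olmos, \emph{Submanifolds and Holonomy}, 2nd ed., CRC Press, 2016.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Ca} R. Caddeo, \emph{Riemannian manifolds on which the distance function is biharmonic}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{40} (1982), 93--101.

\bibitem{Car} \'E. Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. \textbf{45} (1939), 335--367.

\bibitem{CCJ} T. E. Cecil, Q.-S. Chi and G. R. Jensen, \emph{On Kuiper's question whether taut submanifolds are algebraic}, Pacific J. Math. \textbf{234} (2008), 229--248.

\bibitem{C} B.-Y. Chen, \emph{Some open problems and conjectures on submanifolds of finite type}, Soochow J. Math. \textbf{17} (1991), 169--188.

\bibitem{DG} M. Dajczer and D. Gromoll, \emph{Gauss parametrizations and rigidity aspects of submanifolds}, J. Differential Geom. \textbf{22} (1985), 1--12.

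\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FHY} Y. Fu, M.-C. Hong and D. Yang, \emph{Biharmonic hypersurfaces in space forms}, arXiv:2610.04165.

\bibitem{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. \textbf{79} (1957), 87--120.

\bibitem{HOT} E. Heintze, C. Olmos and G. Thorbergsson, \emph{Submanifolds with constant principal curvatures and normal holonomy groups}, Internat. J. Math. \textbf{2} (1991), 167--175.

\bibitem{J} G. Y. Jiang, \emph{2-harmonic maps and their first and second variational formulas}, Chinese Ann. Math. Ser. A \textbf{7} (1986), 389--402.

\bibitem{L} O. Loos, \emph{Symmetric Spaces II}, Benjamin, 1969.

\bibitem{M} S. Maeta, \emph{Biharmonic Riemannian submersions from space forms}, arXiv:2612.00646.

\bibitem{MS} S. Maeta and M. Shito, \emph{Classification of biharmonic Riemannian submersions from manifolds with constant sectional curvature}, arXiv:2509.05939.

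\bibitem{Mi} R. Miyaoka, \emph{Isoparametric hypersurfaces with $(g,m)=(6,2)$}, Ann. of Math. \textbf{177} (2013), 53--110; errata, \textbf{183} (2016), 1057--1071.

\bibitem{Mu} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren I, II}, Math. Ann. \textbf{251} (1980), 57--71; \textbf{256} (1981), 215--232.

\bibitem{ON} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem{On} C. Oniciuc, \emph{Biharmonic maps between Riemannian manifolds}, An. \c{S}tiin\c{t}. Univ. Al. I. Cuza Ia\c{s}i Mat. \textbf{48} (2002), 237--248.

\bibitem{OT} H. Ozeki and M. Takeuchi, \emph{On some types of isoparametric hypersurfaces in spheres II}, T\^ohoku Math. J. \textbf{28} (1976), 7--55.

\bibitem{PT} R. S. Palais and C.-L. Terng, \emph{Critical Point Theory and Submanifold Geometry}, Lecture Notes in Math. 1353, Springer, 1988.

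\bibitem{Te} C.-L. Terng, \emph{Submanifolds with flat normal bundle}, Math. Ann. \textbf{277} (1987), 95--111.

\bibitem{Th} G. Thorbergsson, \emph{Isoparametric foliations and their buildings}, Ann. of Math. \textbf{133} (1991), 429--446.

\bibitem{Wa} P. Walczak, \emph{An integral formula for a Riemannian manifold with two orthogonal complementary distributions}, Colloq. Math. \textbf{58} (1990), 243--252.

\bibitem{WO} Z.-P. Wang and Y.-L. Ou, \emph{Biharmonic Riemannian submersions from 3-manifolds}, Math. Z. \textbf{269} (2011), 917--925.

\end{thebibliography}

\end{document}
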